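# Coexistence in the non-Mendelian diploid model for every segregation ratio

Claude

*Autonomous unpublished manuscript*

*Abstract.* We study the spatial diploid model of Lanchier and Neuhauser, in which heterozygotes transmit alleles $a$ and $b$ in proportions $1-q$ and $q$. Coexistence at small homozygote birth rates was known for $q=1/2$ and, in one dimension, for $1/3<q<2/3$. We prove it for every $0<q<1$ in every dimension. We also determine how small the homozygote rates have to be. Up to a power of $\log(1/q)$, the threshold is $q^3$ in one dimension and $q^2$ in higher dimensions, whereas its mean-field value is $q$.

## 1. Introduction

Under Mendelian segregation, a heterozygote passes on each of its alleles half of the time. Meiotic drive breaks this symmetry, sometimes severely: the $t$-haplotype of the house mouse reaches about nine offspring out of ten. Both alleles can still persist if homozygotes reproduce poorly. We ask whether this mechanism works in a spatial population however strong the drive, and how poor the homozygotes have to be.

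The model, due to Lanchier and Neuhauser (2009), is a Markov process $\eta_t:\mathbb Z^d\to\{aa,ab,bb\}$. If $n_s$ of the $2d$ nearest neighbors of a site are in state $s$, that site makes the transitions

$$
\begin{aligned}
aa\to ab&\ \text{ at rate }\ 2\phi_{bb}n_{bb}+\phi_{ba}n_{ab}, &\qquad ab\to bb&\ \text{ at rate }\ \phi_{bb}n_{bb}+\tfrac12\phi_{ba}n_{ab},\\
bb\to ab&\ \text{ at rate }\ 2\phi_{aa}n_{aa}+\phi_{ab}n_{ab}, &\qquad ab\to aa&\ \text{ at rate }\ \phi_{aa}n_{aa}+\tfrac12\phi_{ab}n_{ab}.
\end{aligned}
$$

We assume $\phi_{ab},\phi_{ba}>0$. After exchanging the alleles and changing the unit of time, we may then write

$$\phi_{ab}=p\ \ge\ \phi_{ba}=q,\qquad p+q=1,\qquad \delta=\max(\phi_{aa},\phi_{bb}).$$

*Coexistence* means that some translation invariant stationary distribution $\nu$ has $\nu(\eta(x)=ab)>0$.

*The mean-field model.* Lanchier and Neuhauser showed that the mean-field equations have a stable interior fixed point exactly when $\phi_{aa}<q$ and $\phi_{bb}<p$. In particular, $\delta<q$ is enough for any strength of the drive.

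*The spatially explicit model.* Their Theorem 1 gives coexistence for small $\delta$ when $q=1/2$, and when $d=1$ and $q>1/3$. At $q=1/2$ and $\delta=0$, the heterozygotes form the annihilating branching process of Sudbury (1990) and Bramson, Ding and Durrett (1991), and the proof drives a tagged heterozygote in a chosen direction. Our first result removes both restrictions and gives an explicit bound. Put

$$\gamma=q^3\ \text{ if } d=1,\qquad \gamma=q^2\ \text{ if } d\ge2 .$$

**Theorem 1 (Coexistence).** *For every $d\ge1$ there is a constant $C$ such that, for all $0<q\le1/2$, coexistence occurs whenever*
$$\max(\phi_{aa},\phi_{bb})\le \gamma\,\big(C\log(1/q)\big)^{-C}.$$

The second result shows that the power of $q$ cannot be improved.

**Theorem 2 (Fixation).** *For every $d\ge1$ there is a constant $C$ with the following property. Assume that*
$$q\le1/C,\qquad \phi_{aa}\ge C\gamma,\qquad \phi_{bb}\le\min(\phi_{aa},1/4).$$
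*Then no stationary distribution contains heterozygotes. If there are infinitely many genes of type $a$ at time $0$, then almost surely each site is eventually in state $aa$.*

Let $\delta_c$ be the supremum of those $\delta_0$ for which coexistence occurs whenever $\delta\le\delta_0$. Together the theorems give, as $q\to0$,

$$\delta_c=q^{3+o(1)}\quad(d=1),\qquad\qquad \delta_c=q^{2+o(1)}\quad(d\ge2).$$

Taking $C\gamma\le\phi_{aa}<q$ in Theorem 2 also shows that, in every dimension, there is fixation for some parameters at which the mean-field model has a stable polymorphism. Lanchier and Neuhauser proved this for $d=1$ and expected it in general.

When $\delta=0$, the process is a three-state relative of the biased annihilating branching process [Neuhauser and Sudbury (1993)] and of the kinetically constrained model FA-1f. The exponents above are those of the spectral gap of FA-1f [Cancrini et al. (2008), Shapira (2020)]. We have not determined the logarithmic factors in $\delta_c$, but the analogy suggests the following.

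**Conjecture 3.** *As $q\to0$, $\delta_c$ is of order $q^3$ for $d=1$, $q^2/\log(1/q)$ for $d=2$, and $q^2$ for $d\ge3$.*

The difficulty in Theorem 1 is that such models are not attractive. Comparisons with contact processes require facilitating sites to be frequent [Hartarsky and Toninelli (2024)], and convergence to equilibrium of FA-1f at small density is listed as open by Martinelli, Shapira and Toninelli (2025). Głuchowski and Menz (2026) prove ergodicity under noise that creates facilitating sites, whereas we need survival under a perturbation that destroys them.

Our proof uses entropy relative to the Hardy–Weinberg product measure. Entropy crosses a distance $L$ only in a time of order $L^2$, while the boundary of a region without heterozygotes dissipates the available entropy in a time of order $L$. On an intermediate time scale, an equilibrated region therefore persists and invades its surroundings. Entropy in nested boxes goes back to Holley and Stroock (1977), and the diffusive bound on its flow to Fritz (1990). Moving a facilitating site along a path is a standard device for FA-1f [Cancrini et al. (2008)]. We adapt these ideas to a conditioned process with degenerate rates, so that they yield a block construction in the sense of Bramson and Durrett (1988).

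Section 2 contains inequalities for the case $\delta=0$. Theorems 1 and 2 are proved in Sections 3 and 4.

## 2. The reversible model

Below, $c$ and $C$ are positive constants that depend only on $d$, and $\|\cdot\|$ is the sup norm. Set

$$\kappa=\lceil\kappa_0\log(1/q)\rceil,\qquad \ell=\lceil(\kappa/q)^{1/d}\rceil ,$$

where $\kappa_0=\kappa_0(d)$ is large and is fixed after all other constants. A quantity is *polynomial* if it is at most $(\kappa/q)^C$. A polynomial multiple of $e^{-c\kappa}$ is thus at most $e^{-c\kappa/2}$. Let $\xi$ be the least multiple of $\ell$ with $\xi^2\ge q/\gamma$. Then

$$\kappa\le q\ell^d\le2^d\kappa,\qquad \max(\ell^2,\ell^d,\xi^2)\le C\kappa^2q/\gamma. \tag{1}$$

Fix an integer $m$ with $\kappa\le m\le(\kappa/q)^{d+8}$, to be chosen in Section 3.3, and put $\tau=m^5/\gamma$.

The cubes $\ell z+[0,\ell)^d$, $z\in\mathbb Z^d$, are called *cells*. Let $N_B$ be the number of heterozygotes in the cell $B$. The cell is *empty* if $N_B=0$, and *light* if it has at most $m$ sites in state $bb$. For a union of cells $\Delta$, let $V_\Delta$ be the fraction of its cells that are empty.

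Write the generator as $\mathcal L=\mathcal L_0+\mathcal L_1$, where $\mathcal L_1$ contains the births from homozygotes. Let $h_x$ be the number of heterozygous neighbors of $x$. Under $\mathcal L_0$, site $x$ jumps from $s$ to $s'$ at rate $h_x\rho(s,s')$, where

$$\rho(aa,ab)=q,\quad\rho(ab,aa)=p/2,\quad\rho(ab,bb)=q/2,\quad\rho(bb,ab)=p .$$

These rates are reversible for the product measure $\pi$ with marginals $(p^2,2pq,q^2)$.

An *$x$-pair* consists of two configurations $\eta,\eta'$ on a finite set that agree off $x$, exactly one of which is $ab$ at $x$. Its weight $\omega=\pi(\eta)\rho(\eta(x),\eta'(x))$ is symmetric in $\eta,\eta'$. For a local function $g$, let

$$U_x(g)=\sum_{x\text{-pairs}}\omega\,(g(\eta)-g(\eta'))^2,\qquad D_x(g)=\sum_{x\text{-pairs}}\omega\,h_x\,(g(\eta)-g(\eta'))^2 .$$

We use three elementary facts.

First, by Minkowski's inequality, $U_x(\sqrt f)$ does not increase when a density $f$ is replaced by its marginal on a set containing $x$. The same holds for $D_x$ if the set also contains the neighbors of $x$.

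Second, the chain $\rho$ has spectral gap $1/2$ and smallest stationary probability $q^2$, so its logarithmic Sobolev constant is at most $C\log(1/q)$ [Diaconis and Saloff-Coste (1996)]. By tensorization, every density $f$ on a finite set $\Lambda$ satisfies

$$\pi(f\log f)\le C\kappa\sum_{x\in\Lambda}U_x(\sqrt f). \tag{2}$$

Third, a heterozygote at $z$ can be exchanged with a homozygote at a neighbor $z'$ by first making $z'$ heterozygous and then changing $z$. Both moves are allowed and have weight at least $q\pi(\sigma)$, where $\sigma$ is the starting configuration. Writing $\sigma^{zz'}$ for the exchanged configuration,

$$\sum_{\sigma:\,\sigma(z)=ab}\pi(\sigma)\big(g(\sigma^{zz'})-g(\sigma)\big)^2\le\frac2q\big(D_z(g)+D_{z'}(g)\big). \tag{3}$$

In the next two lemmas, $f$ is a local probability density, $\mu=f\pi$, $g=\sqrt f$, and $D_\Delta=\sum_{x\in\Delta}D_x(g)$.

**Lemma 2.1.** *If the cell $B$ is $\mu$-almost surely light, then*
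$$\mu(N_B=1)\le\tau D_B+e^{-c\kappa},\qquad \sum_{x\in B}U_x(g)\le\tau D_B+Cm\,\mu(N_B=0)+e^{-c\kappa}.$$

*Proof.* Let $W_k$ be the part of $\sum_{x\in B}U_x(g)$ due to pairs on which $N_B$ takes the values $k$ and $k+1$. We first show that

$$\sum_{k\ge1}W_k\le C\kappa^3m\,D_B/\gamma\le\tau D_B/2. \tag{4}$$

For each $x,y\in B$, fix a shortest lattice path from $x$ to $y$ that stays within distance $C$ of the segment $[x,y]$. If $\|z-x\|_1=j$, then $z$ lies on this path only when $y$ lies in a cone of aperture $C/j$. This happens for at most $C\ell^dj^{1-d}$ sites $y\in B$.

Consider an $x$-pair counted in (4) with $g(\eta)+g(\eta')>0$. Let $y$ be a heterozygote in $B\setminus\{x\}$ closest to $x$ in $\|\cdot\|_1$. In both configurations, move it along the path by exchanges until it is adjacent to $x$. This gives an $x$-pair $\bar\eta,\bar\eta'$ of the same weight with $h_x\ge1$, and

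$$(g(\eta)-g(\eta'))^2\le3(g(\bar\eta)-g(\bar\eta'))^2+3(g(\eta)-g(\bar\eta))^2+3(g(\eta')-g(\bar\eta'))^2 .$$

There are at most $\ell^d$ choices of $y$, so the first term contributes at most $3\ell^dD_B$.

To each of the other two terms apply $(\sum_jt_j)^2\le C\kappa\sum_jj\,t_j^2$, where $t_j$ is the increment of $g$ when the heterozygote leaves the site at distance $j$ from $x$. Exchanges preserve $\pi$. Hence a given term $\pi(\sigma)(g(\sigma^{zz'})-g(\sigma))^2$ appears with total coefficient at most

$$C\kappa\,\ell^d\sum_x\rho(\sigma(x))\,\|x-z\|_1^{2-d}. \tag{5}$$

Here $\rho(s)\le1$ is the total rate out of $s$, and the sum is over the sites $x$ for which this exchange can occur. These sites are of three kinds.

- Sites in state $aa$ have $\rho(aa)=q$ and add at most $Cq\ell^2$ to the sum.
- There are at most $m+1$ sites in state $bb$.
- If $x$ is heterozygous, then $z$ is a closest heterozygote to $x$ in $B\setminus\{x\}$. Two such sites satisfy $\|x-x'\|_1\ge\|x-z\|_1$. So each dyadic shell around $z$ contains at most $C$ of them, and there are at most $C\kappa$ in all.

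Thus (5) is at most $C\kappa m\max(\ell^2,\ell^d)$, and (4) follows from (1) and (3).

Now sum $g(\eta')^2\le2g(\eta)^2+2(g(\eta)-g(\eta'))^2$ with weights $\omega$ over the pairs with $N_B(\eta')=k$ and $N_B(\eta)=k+1$. This gives

$$q(\ell^d-k)\,\mu(N_B=k)\le(k+1)\,\mu(N_B=k+1)+2W_k .$$

For $k+1\le\kappa/4$ it follows that $\mu(N_B=k)\le\frac12\mu(N_B=k+1)+W_k$. Iterating, $\mu(N_B=1)\le\tau D_B/2+e^{-c\kappa}$. The second assertion follows from (4) and

$$W_0\le\tfrac12\mu(N_B=1)+(q\ell^d+m)\,\mu(N_B=0).\qquad\square$$

**Lemma 2.2.** *Let $\Delta$ be a cube of side $r\ge\xi$ made of $n$ cells, all $\mu$-almost surely light. Then*
$$\mu\big(V_\Delta(1-V_\Delta)\big)\le\frac{Cr}{\xi}\Big(\frac{\tau D_\Delta}{n}+e^{-c\kappa}\Big).$$

*Proof.* Let $u\in\ell\mathbb Z^d$ be parallel to an axis, with $0<\|u\|\le\xi$. On the event $\{N_B\ge1,\,N_{B+u}=0\}$, move the first heterozygote $y$ of $B$ to $y+u$ by exchanges along a line. Afterwards $y+u$ is the only heterozygote of $B+u$, so this map is injective. By the Cauchy–Schwarz inequality and (3),

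$$\mu(N_B\ge1,\,N_{B+u}=0)\le2\mu(N_{B+u}=1)+\frac{C\xi}{q}\sum_{y\in B}\ \sum_{z\in[y,y+u]}D_z(g).$$

Sum over the cells with $B,B+u\subset\Delta$. Each $z$ lies on at most $2\xi$ of the segments, and $\xi^2/q\le\tau$. By Lemma 2.1, the sum is at most $C(\tau D_\Delta+ne^{-c\kappa})$.

Now $n^2V_\Delta(1-V_\Delta)$ counts the ordered pairs consisting of a nonempty cell and an empty cell. For each of the at most $2^dn$ possible differences between them, fix a decomposition into at most $Cr/\xi$ steps $u$ as above, changing one coordinate at a time. One of the steps leads from a nonempty cell to an empty one. Summing over differences and steps proves the lemma. $\square$

## 3. Proof of Theorem 1

Define

$$T=m^{6d+50}/\gamma,\qquad R=\kappa\,\xi\,m^{3d+30},$$

and assume that

$$\delta\le\gamma\,m^{-6d-60}. \tag{6}$$

Sections 3.1 and 3.2 show that heterozygotes spread as long as the cells remain light. Section 3.3 shows that they do remain light, and Section 3.4 concludes.

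### 3.1. Entropy in a window

In this subsection the process is restricted to a finite box containing $[-4\kappa R,4\kappa R]^d$. No estimate depends on that box. Let $P$ be the law of the process with an arbitrary initial distribution, and let $Q=P(\,\cdot\mid E)$, where $E$ is an event with $P(E)\ge e^{-\kappa}$. The relative entropy $H(Q|P)$ is then at most $\kappa$.

Let $\mu_t$ be the law of $\eta_t$ under $Q$, and let $\Lambda_n$ be the set of sites with $\|x\|\le n$. Let $f_n=g_n^2$ be the density with respect to $\pi$ of the marginal of $\mu_t$ on $\Lambda_n$, and put $H_n=\pi(f_n\log f_n)$. For $L\in\{R/\kappa,\,3R\}$ set

$$\theta=1/L,\qquad w_n=(1-\theta)^n,\qquad N=(L/\ell)^d,$$
$$\mathcal H(t)=\sum_{n\ge0}\theta w_nH_n,\qquad \mathcal D(t)=\sum_{n\ge0}\theta w_n\sum_{\|x\|<n}D_x(g_n).$$

Note that $\sum_{n\ge k}\theta w_n=w_k$ and $N\ge m^{30}$.

**Lemma 3.1.** *For $0\le s\le t\le2T$,*
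$$\mathcal H(t)+\frac12\int_s^t\mathcal D\le2\mathcal H(s)+N/m^2 .$$

*Proof.* The $f_n$ are Lipschitz in time because $Q\le e^\kappa P$. The proof uses only this and $H(Q|P)\le\kappa$. We may also assume that the $f_n$ are bounded below. To see this, mix both $P$ and $Q$ with weight $\varepsilon$ with the law of the process started from $\pi$, which does not increase $H(Q|P)$, and let $\varepsilon\to0$ at the end.

Put $\Psi_t=(2\kappa)^{-1}\sum_n\theta w_n\log f_n$. The variable

$$\exp\Big(\Psi_t(\eta_t)-\Psi_s(\eta_s)-\int_s^t\big(\partial_r\Psi_r+e^{-\Psi_r}\mathcal Le^{\Psi_r}\big)(\eta_r)\,dr\Big)$$

has mean one under $P$. So its logarithm has mean at most $\kappa$ under $Q$. Since $\mu_r(\partial_r\Psi_r)=0$ for almost every $r$,

$$\mathcal H(t)-\mathcal H(s)\le2\kappa^2+2\kappa\int_s^t\mu_r\big(e^{-\Psi_r}\mathcal Le^{\Psi_r}\big)\,dr. \tag{7}$$

We drop the time index. Consider a jump at $x$ with $\|x\|=k$, and let $\lambda_n$ be the resulting increment of $\log f_n$. It vanishes for $n<k$. We use repeatedly that $e^{\sum t_iy_i}-1\le\sum t_i(e^{y_i}-1)$ when $t_i\ge0$ and $\sum t_i\le1$.

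*Births from homozygotes.* Take $t_n=\theta w_n$ and $y_n=\lambda_n/2\kappa$. We have $e^{\lambda/2\kappa}\le2+e^{-\kappa/2}e^\lambda$ and $e^{-\kappa/2}\le q^2$. For each type of jump at $x$, the $\mu$-integral of $e^{\lambda_n}$ is at most $2/q$, because a jump changes $\pi$ by a factor at most $2/q$. The rate is at most $C\delta$, and it vanishes if $x$ and its neighbors are all $aa$. These jumps therefore contribute at most

$$C\delta\,w_k\Big(q+\sum_{\|z-x\|\le1}\mu(\eta(z)\ne aa)\Big). \tag{8}$$

*Births from heterozygotes.* For $n>k$ take $t_n=\theta w_n/\kappa$ and $y_n=\lambda_n/2$. For $n=k$ take $t_k=w_k/\kappa$ and $y_k=\theta\lambda_k/2$. When $n>k$, the rate depends only on $\Lambda_n$, and reversibility gives $\mu(g_n^{-1}\mathcal L_{0,x}g_n)=-D_x(g_n)$, where $\mathcal L_{0,x}$ is the part of $\mathcal L_0$ acting at $x$. So these jumps contribute at most

$$\frac1\kappa\Big(-\sum_{n>k}\theta w_nD_x(g_n)+w_kJ_x\Big),\qquad J_x=\sum\omega\,\big[u(e^y-1)+u'(e^{-y}-1)\big]. \tag{9}$$

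The last sum is over $x$-pairs $\sigma,\sigma'$ on $\Lambda_k$, ordered so that $\lambda=\log(f_k(\sigma')/f_k(\sigma))\ge0$. In it $y=\theta\lambda/2$, $u=\pi(h_xf_{k+1}\mid\sigma)$ and $u'=\pi(h_xf_{k+1}\mid\sigma')$.

Put $v=|\sqrt u-\sqrt{u'}|$. Since $u'\ge u-2v\sqrt u$, the bracket in (9) is at most

$$uy^2e^y+2yv\sqrt u\le\tfrac12v^2+3uy^2e^y .$$

We estimate the right side as follows.

- Minkowski's inequality gives $\sum\omega v^2\le D_x(g_{k+1})$.
- Separating $\lambda\le\kappa$ from $\lambda>\kappa$ gives $y^2e^y\le C\theta^2(\kappa^2+q^2e^\lambda)$.
- Since $u\le2df_k(\sigma)$, we have $\sum\omega ue^\lambda\le2d$.
- In each pair, the jump that adds a gene $b$ has $\rho\le q$, and the larger of $u,u'$ is at most twice the smaller plus $2v^2$. Hence $\sum\omega(u+u')\le3q\,\mu(h_x)+2\sum\omega v^2$.

As $\kappa\theta$ is small, we obtain

$$J_x\le\tfrac23D_x(g_{k+1})+Cq\kappa^2\theta^2\big(\mu(h_x)+q\big).$$

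Moreover $w_kD_x(g_{k+1})\le(1-\theta)^{-1}\sum_{n>k}\theta w_nD_x(g_n)$. So the Dirichlet forms in (9), summed over $x$, add up to at most $-\mathcal D/4\kappa$.

Finally, the entropy inequality gives $\sum_{z\in\Lambda_n}\mu(\eta(z)\ne aa)\le H_n+4q|\Lambda_n|$, whence

$$\sum_zw_{\|z\|}\,\mu(\eta(z)\ne aa)\le\mathcal H+CqL^d .$$

Inserting (8) and (9) into (7),

$$\mathcal H(t)+\frac12\int_s^t\mathcal D\le\mathcal H(s)+2\kappa^2+C\big(\kappa\delta+q\kappa^2/L^2\big)\int_s^t(\mathcal H+qL^d).$$

By (6) and $\xi^2\ge q/\gamma$, we have $T(\kappa\delta+q\kappa^2/L^2)\le2m^{-8}$. Also $qL^d\le C\kappa N$. Gronwall's inequality finishes the proof. $\square$

**Lemma 3.2.** *Let $\Delta=[-\kappa L,\kappa L)^d$. Suppose that, $Q$-almost surely, all cells of $\Delta$ are light during $[0,2T]$. Put $\bar v=T^{-1}\int_0^T\mu_t(V_\Delta)\,dt$. Then, for $T\le t\le2T$,*
$$\mathcal H(t)+\int_T^t\mathcal D\le N\big(m^{d+5}\bar v+1/m\big).$$

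*Proof.* For $n<\kappa L-\ell$, bound $H_n$ by (2), replace $g_n$ by $g_{n+\ell}$, and apply Lemma 2.1 to each cell meeting $\Lambda_n$. For larger $n$, use $H_n\le2|\Lambda_n|\log(1/q)$ and $w_n\le e^{-n/L}$. Since $w_n\le4w_{n+\ell}$ and $\Delta$ has $(2\kappa)^dN$ cells, at every time in $[0,2T]$ we get

$$\mathcal H\le C\kappa\tau\,\mathcal D+m^{d+3}N\mu(V_\Delta)+1. \tag{10}$$

Divide $[0,T]$ into $\kappa$ equal intervals, and let $[s,s']$ be one of them. Lemma 3.1 gives $\int_s^{s'}\mathcal D\le4\mathcal H(s)+2N/m^2$. Average (10) over $[s,s']$, and apply Lemma 3.1 again from a time at which $\mathcal H$ is at most its average. As $\kappa^2\tau/T\le m^{-40}$,

$$\mathcal H(s')\le e^{-1}\mathcal H(s)+2m^{d+4}N\bar v+2N/m^2 .$$

The initial value $\mathcal H(0)$ is polynomial, so $\kappa$ iterations give $\mathcal H(T)\le4m^{d+4}N\bar v+4N/m^2$. One more application of Lemma 3.1 completes the proof. $\square$

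### 3.2. Spreading of the heterozygotes

For $z\in\mathbb Z^d$ and $j\in\mathbb Z$, define the event

$$G(z,j)=\Big\{\frac1T\int_{jT}^{(j+1)T}V_{2Rz+[-R,R)^d}(\eta_t)\,dt\le m^{-d-6}\Big\}.$$

Let $F$ be the event that all cells of $[-3\kappa R,3\kappa R)^d$ are light during $[0,2T]$.

**Lemma 3.3.** *For the process on $\mathbb Z^d$ with any initial distribution,*
$$P\Big(F\cap G(0,0)\setminus\bigcap_{\|z\|\le1}G(z,1)\Big)\le e^{-\kappa/2}.$$
*If the initial distribution is $\pi$, the same bound holds with $G(0,0)$ omitted.*

*Proof.* It suffices to prove the bound in large finite boxes. Let $\Delta=[-3R,3R)^d$ and $V=V_\Delta$.

*Persistence.* We claim that, for each $t\in[T,2T]$,

$$P\big(F\cap G(0,0)\cap\{V(\eta_t)>1-(6\kappa)^{-d}\}\big)\le e^{-\kappa}. \tag{11}$$

If not, condition on this event and take $L=R/\kappa$. Lemma 3.2 gives $\mathcal H(t)\le2N/m$.

On the other hand, fewer than $N$ cells of $\Delta$ are nonempty at time $t$. So at least half of the $2^dN$ cells of $[-L,L)^d$ are empty. A cell is empty with $\pi$-probability at most $e^{-\kappa}$, and therefore

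$$H_L\ge2^{d-1}N(\kappa-2\log2),\qquad\mathcal H(t)\ge H_L/4\ge N .$$

This is a contradiction. If the process starts from $\pi$, then $\mathcal H(0)\le\kappa$, and Lemma 3.1 gives the contradiction without using $G(0,0)$.

*Absence of interfaces.* We claim that

$$P\Big(F\cap\Big\{\frac1T\int_T^{2T}V(1-V)\,dt\ge m^{-2d-7}\Big\}\Big)\le e^{-\kappa}. \tag{12}$$

If not, condition on this event and take $L=3R$. Lemma 3.2 with $\bar v\le1$ gives $\int_T^{2T}\mathcal D\le2m^{d+5}N$. Also $\sum_{x\in\Delta}D_x(g_{L+1})\le C\mathcal D$. By Lemma 2.2, the conditional mean of the time average in (12) is at most

$$C\kappa\,m^{3d+30}\big(\tau m^{d+5}/T+e^{-c\kappa}\big)\le Cm^{-2d-9},$$

which is again a contradiction.

*Conclusion.* We have $V\le(6\kappa)^dV(1-V)+\mathbb 1\{V>1-(6\kappa)^{-d}\}$. Apply (12) to the first term, and (11) with Markov's inequality to the second. On $F\cap G(0,0)$, outside an event of probability $(1+m^{d+7})e^{-\kappa}$,

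$$\frac1T\int_T^{2T}V\,dt\le(6\kappa)^dm^{-2d-7}+m^{-d-7}\le3^{-d}m^{-d-6}.$$

This implies all $3^d$ events $G(z,1)$. $\square$

### 3.3. Control of the homozygotes of type $b$

With a large enough constant, the hypothesis of Theorem 1 gives $\delta\le\gamma\kappa^{-(d+8)(6d+60)}$. We choose $m$ as follows, so that (6) holds.

*Case 1.* If $\delta\le\gamma\ell^{-d(6d+60)}$, take $m=\ell^d$. Every cell is then light.

*Case 2.* Otherwise take $m=\kappa^{d+8}$. Then $m<\ell^d$, so $q\le2^d\kappa^{-d-7}$. Moreover $1/\delta$ is polynomial.

Case 1 alone gives coexistence for every $q$. Case 2 is needed for the optimal exponent. To treat it, we postpone deciding the type of a new homozygote until that type matters.

Define a process $\zeta_t$ with states $aa,ab,bb$ and $*$. To *examine* a site in state $*$ is to replace it by $bb$ with probability $q$ and by $aa$ otherwise. Examining any other site has no effect. For each ordered pair of neighbors $(z,x)$, arrows from $z$ to $x$ arrive according to independent Poisson processes, as follows.

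1. At rate $1/2$: if both sites are $ab$, then $x$ becomes $*$.
2. At rate $q$: if $z$ is $ab$, then $x$ becomes $ab$.
3. At rate $p-q$: if $z$ is $ab$, then $x$ is examined, and it becomes $ab$ if it is $bb$.
4. At rate $2\phi_{ii}$, for $i\in\{a,b\}$, there is an *$i$-arrow*, which is *strong* or *weak* with probability $1/2$ each. Both sites are examined. If $z$ is $ii$, then a homozygote of the opposite type at $x$ becomes $ab$, and a heterozygote at $x$ becomes $ii$ provided the arrow is strong.

If the coin for each $*$ is tossed when the $*$ is created, the true genotypes form the process $\eta_t$. In this coupling $\eta_t$ and $\zeta_t$ have the same heterozygotes. Given the arrows and the history of $\zeta$, the sites in state $*$ are independently $bb$ with probability $q$.

The law of $\zeta$ is the same if instead every arrow carries fresh coins for its two endpoints. We use this second construction for events that involve only $\zeta$.

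Let $K_t=\{x:\zeta_t(x)=bb\}$. A site can enter $K$ only through an arrow of type 4. In Case 2, let $S$ be a multiple of $T$ in $[\kappa^5/\delta,\,2\kappa^5/\delta]$.

**Lemma 3.4.** *In Case 2, let $X$ be a finite set and $k>0$. From any initial configuration, the probability of at least $3k$ entries into $K$ at sites of $X$ during $[0,S]$ is at most*
$$2\big(Cq\kappa^5|X|/k\big)^k+e^{-\kappa^5}.$$

*Proof.* Call an arrow of type 4 *dirty* if one of its coins shows $bb$. The number of dirty arrows touching $X$ is Poisson with mean at most $Cq\kappa^5|X|$, and each causes at most two entries.

Every other entry is a *conversion*, meaning a strong $b$-arrow from a site $z\in K$ to a heterozygote $x$. Such a pair of sites produces a conversion at rate at most $\delta$. It also produces a *removal* of $z$ from $K$, by an arrow of type 2 or 3, at rate $p\ge1/2$.

Let $X^+$ consist of $X$ and its neighbors, and list in time order the conversions and removals with $z\in X^+$. Given the past, each is a conversion with probability at most $2\delta\le q$. If $Y$ arrows of type 4 touch $X^+$, there are at most $Y$ conversions and $|X^+|+2Y$ removals. Outside an event of probability $e^{-\kappa^5}$, the list therefore has at most $C\kappa^5|X|$ terms. The number of conversions among that many terms is dominated by a binomial variable with mean at most $Cq\kappa^5|X|$. Chernoff's bound applied to both counts proves the lemma. $\square$

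Call the cubes $2\kappa z+[0,2\kappa)^d$ *tiles*. A cube made of both tiles and cells is *clear* if $K$ has fewer than $\kappa$ sites in each of its tiles and at most $\kappa^7$ sites in each of its cells. In Case 1, call every cube clear and put $S=T$. In both cases set

$$R'=10\kappa R,\qquad T'=2R'S,\qquad\Delta_1=[-R',R')^d,\qquad\Delta_3=[-3R',3R')^d .$$

Both $R'$ and $T'$ are polynomial.

**Lemma 3.5.** *Suppose that $\Delta_1$ is clear at time $0$. With probability at least $1-e^{-\kappa/2}$, all of the following hold:*

- *the cells of $\Delta_1$ are light during $[0,T'+S]$;*
- *the cells of $\Delta_3$ are light during $[T'/2,T'+S]$;*
- *$\Delta_3$ is clear at time $T'$.*

*Proof.* Only Case 2 needs proof. Divide time into *rounds* of length $S$, and each round into $\kappa^3$ equal *pieces*. For a tile $I$, let $I^+$ be the concentric cube made of $3^d$ tiles.

By Lemma 3.4, except with probability $e^{-\kappa}$ each, a given round has fewer than $\kappa$ entries in a given $I^+$ and at most $\kappa^7$ entries in a given cell. Here we use $q\le2^d\kappa^{-d-7}$ and (1), respectively.

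Say that the ordered edge $(z,x)$ is *cleaned* in a unit time interval if exactly two arrows touch $z$ or $x$ in that interval, and they are as follows. The first is not dirty. It is an $a$-arrow from $z$ to $x$ if $\phi_{aa}=\delta$, and a weak $b$-arrow from $x$ to $z$ otherwise. The second is of type 2 or 3, from $z$ to $x$.

This event has probability at least $c\delta$. The rules show that if $x\in K$ and $z\notin K$ beforehand, then $x$ leaves $K$. A given edge is cleaned during a given piece except with probability $e^{-c\kappa^2}$.

By a union bound, we may assume that the entry bounds and the cleanings hold in all rounds up to time $T'+S$, throughout $\Delta_3$ and its neighboring tiles.

Suppose that $I$ has fewer than $\kappa$ sites of $K$ at the start of a round. Since $|I|\ge2\kappa$, some site of $I$ stays outside $K$ for the whole round. The round contains $6d\kappa$ consecutive pieces with no entry in $I^+$. During each of them, $I^+\setminus K$ absorbs its neighbors in $I^+$, so $K\cap I^+$ is empty at the end of these pieces. Thus every site of $K\cap I^+$ at the end of the round entered $K$ during that round.

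By induction, $\Delta_1$ is clear at the start of every round, and $\Delta_3$ is clear at the start of every round from time $T'/2$ on. During these rounds, each cell of the cube in question has at most $2\kappa^7$ sites of $K$.

It remains to count the sites of a cell that are $*$ for $\zeta$ and $bb$ for $\eta$. This number increases only at arrows of type 1, whose expected number is polynomial. At each such arrow, and at time $0$, it is conditionally binomial with mean at most $2^d\kappa$. Except with probability $e^{-\kappa}$, it therefore never exceeds $\kappa^2$ in any cell of $\Delta_3$. Since $2\kappa^7+\kappa^2\le m$, the lemma follows. $\square$

### 3.4. Comparison with oriented percolation

Start $\zeta$ at time $-T$ from the product measure that gives probabilities $2pq$, $q$ and $p(p-q)$ to $ab$, $*$ and $aa$. Then $K_{-T}=\varnothing$, and $\eta_{-T}$ has law $\pi$.

Let $J=T'/T$. For $z\in\mathbb Z$ and $j\ge0$ with $z+j$ even, call $(z,j)$ *occupied* if $G(5\kappa ze_1,jJ)$ occurs and $zR'e_1+\Delta_1$ is clear at time $jT'$. Lemmas 3.4 and 3.5 and the last assertion of Lemma 3.3 show that

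$$P\big((z,0)\text{ is not occupied}\big)\le e^{-\kappa/3}.$$

Next, for any configuration $\zeta_0$,

$$P\big((0,0)\text{ is occupied, but }(1,1)\text{ or }(-1,1)\text{ is not}\big)\le e^{-\kappa/3}.$$

Indeed, discard the exceptional event of Lemma 3.5 and those of polynomially many space–time translates of Lemma 3.3. Then $G(0,0)$ implies $G(0,i)$ for every $i\le J$. From step $J/2$ on, the good events also spread by one unit per step in the directions $\pm e_1$. They reach $\pm5\kappa e_1$ by step $J$, because $J/2\ge5\kappa$.

Call $(z,j)$ *closed* if it is not occupied and either $j=0$ or one of $(z\pm1,j-1)$ is occupied. There is a polynomial $M$ such that

$$P(\text{all sites of }Z\text{ are closed})\le e^{-\kappa|Z|/4} \tag{13}$$

whenever the levels $j$ in $Z$ all have the same parity and sites of $Z$ on the same level are more than $M$ apart.

To prove (13), note that for $j\ge1$ the status of $(z,j)$ depends on $\zeta$ within distance $2R'$ of $zR'e_1$ during $[(j-1)T',(j+1)T']$. Arrows have bounded rates. For a suitable polynomial $M$, except with probability $e^{-\kappa}$, no time-ordered chain of arrows, used in either direction, reaches this region during this period from the boundary of the concentric cube of radius $MR'/3$. So if $(z,j)$ is closed, either such a chain exists or the site is closed for the process restricted to that cube.

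Given the past at time $(j-1)T'$, this union has probability at most $2e^{-\kappa/3}+2e^{-\kappa}\le e^{-\kappa/4}$. These events are conditionally independent for disjoint cubes. Level $0$ is handled in the same way, using the product initial law. Conditioning level by level gives (13).

We finish with the contour argument of Durrett (1984), keeping track of $M$. Suppose that $v_0=(0,j)$ is not occupied. Then the set of sites reached from $v_0$ by downward paths of nonclosed sites does not meet level $0$. Surround these sites by diamonds and follow the outer boundary of their union. Half of its segments face downward, each of those borders a closed site, and a closed site is counted at most twice. We obtain distinct closed sites $v_1,\dots,v_r$, with $r\ge1$, such that

$$\sum_{i=1}^r\|v_i-v_{i-1}\|_1\le Cr .$$

If $v_0$ is itself closed, take $r=1$ and $v_1=v_0$.

Extract a subsequence of $k\ge r/(CM)$ sites to which (13) applies. Its increments sum to at most $CMk$, and there are at most $(CM)^{2k}$ such sequences. Hence, for every even $j$,

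$$P\big((0,j)\text{ is not occupied}\big)\le\sum_{k\ge1}(CM)^{2k}e^{-\kappa k/4}\le\frac12 .$$

By translation invariance,

$$\frac1T\int_{jT'}^{jT'+T}P(\eta_t(0)=ab)\,dt\ge\frac1{4\ell^d}\qquad\text{for every even }j .$$

Any limit point of the Cesàro averages of the laws of $\eta_t$ is stationary [Liggett (1985), Proposition I.1.8] and translation invariant. By the last display, it has a positive density of heterozygotes. This proves Theorem 1. $\square$

## 4. Proof of Theorem 2

Call an edge *active* unless its endpoints are both $aa$ or both $bb$. Every transition is caused by a birth along an active edge, so $\mathcal L\Phi$ is a sum of contributions from active edges. Let $N_1$ and $N_2$ be the numbers of sites in states $ab$ and $bb$.

**Lemma 4.1.** *Assume $\phi_{aa}>0$. Let $\Phi$ be defined on configurations with finitely many genes $b$, zero on the all-$aa$ configuration and positive elsewhere. Assume that changing one site changes $\Phi$ by a bounded amount. Suppose that, for some $\varepsilon>0$, the edges with a heterozygous endpoint contribute at most $-\varepsilon N_1$ to $\mathcal L\Phi$, and each edge joining $aa$ to $bb$ contributes at most $-\varepsilon$. Then the conclusions of Theorem 2 hold.*

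*Proof.* Let $\eta^n$ equal $\eta$ on $\Lambda_n=[-n,n]^d$ and $aa$ elsewhere. For some $A$ independent of $n$, the generator applied to $\eta\mapsto\Phi(\eta^n)$ is at most

$$-\frac{\varepsilon}{2d}\,\#\{\text{active edges inside }\Lambda_n\}+A\,\#\{\text{active edges leaving }\Lambda_n\}.$$

Each edge leaves $\Lambda_n$ for at most one $n$, and lies inside all larger boxes. For small $\theta>0$, the function $\bar\Phi(\eta)=\sum_n(1-\theta)^n\Phi(\eta^n)$ therefore satisfies

$$\mathcal L\bar\Phi\le-\sum_e\varepsilon_e\,\mathbb 1\{e\text{ is active}\},\qquad\text{with all }\varepsilon_e>0 .$$

Thus $\bar\Phi(\eta_t)$ is a bounded supermartingale, and each edge is active for a finite expected time. No stationary distribution contains heterozygotes. Each site changes state finitely often, and the limit is all $aa$ or all $bb$.

The probability of the second limit is at most $\bar\Phi(\eta_0)/\bar\Phi(\text{all }bb)$, and the same bound holds for every translate of $\bar\Phi$. It is therefore zero if $\eta_0$ contains arbitrarily large cubes in state $aa$.

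A site carrying a gene $a$ produces such a cube of any given size at time $1$ with probability bounded below, through an event involving only births near it. These events are independent for distant sites. With infinitely many genes $a$ at time $0$, arbitrarily large cubes are almost surely present at time $1$, and the Markov property concludes the proof. $\square$

### 4.1. The bound $q^2$ in every dimension

Let $A=8d+6$, and assume $q\le1/A$ and $\phi_{aa}>Aq^2$. Let $\alpha$ be the largest size of a set of pairwise nonadjacent sites that all carry a gene $b$. Put

$$\Phi=\alpha+AqN_1+4N_2 .$$

Call a heterozygote *isolated* if all its neighbors are $aa$. A birth from an isolated heterozygote does not increase $\alpha$, because the offspring can be replaced by its parent in any nonadjacent set. The loss of an isolated heterozygote decreases $\alpha$ by one. Its edges therefore contribute at most $2d(Aq^2-\phi_{aa})<0$.

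For any other heterozygote, the edges to sites in state $aa$ contribute at most $2dq(1+Aq)\le4dq$. An edge between two heterozygotes contributes, for each endpoint, at most

$$-\frac p2Aq+\frac q2(4-Aq)=-(4d+1)q .$$

An edge between a heterozygote and a site in state $bb$ contributes

$$-(p-\phi_{bb})(4-Aq)\le-3/4\le-(4d+1)q .$$

So each nonisolated heterozygote accounts for at most $-q$.

An edge joining $aa$ to $bb$ contributes at most $2\phi_{aa}(Aq-4)+2\phi_{bb}(1+Aq)\le-2\phi_{aa}$. Lemma 4.1 applies, which proves Theorem 2 for $d\ge2$.

### 4.2. The bound $q^3$ in one dimension

By Section 4.1, we may assume $\phi_{bb}\le\phi_{aa}\le q$. A *run* is a maximal interval of heterozygotes. For a constant $A'$ to be chosen, and $q\le1/(4A')$, put

$$\beta(1)=1,\qquad\beta(2)=1+A'q,\qquad\beta(3)=7/4,\qquad\beta(k)=k\ \ (k\ge4).$$

Associate with a configuration the following *points*: the midpoint of each run of length 1 or 2, every site of each longer run, and every site in state $bb$. For $r>0$, let $\psi(s)=r(1-e^{-s/r})$. Let $\Gamma$ be the sum, over all points, of $\psi$ evaluated at the distance to the next point on the right, with $\psi(\infty)=r$ for the last point.

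Inserting a point at distances $s,s'\in(0,\infty]$ from its neighbors increases $\Gamma$ by

$$r(1-e^{-s/r})(1-e^{-s'/r})\le\min(s,s'). \tag{14}$$

A transition creates at most five points, each within distance $7/2$ of an old one. So it increases $\Gamma$ by at most 20. Define

$$\Phi=200\sum_{\text{runs}}\beta(\text{length})+\Gamma+10^4N_2 .$$

Since $k-5/4\le\beta(k)\le k$, a transition increases $\Phi-10^4N_2$ by at most $10^3$. In particular, an edge joining $aa$ to $bb$ contributes at most $-\phi_{aa}$.

Every other active edge meets exactly one run. Call a transition *fast* if it is the birth of a gene $a$ from a heterozygote. All other transitions have rate at most $2q$ per edge. For a run of length $k$ they contribute at most $A''kq$, where $A''$ is an absolute constant. We take $A''$ large enough to cover also the charges made in case 4 below, and we set $A'=A''$.

A fast transition $bb\to ab$ decreases $\Phi$ by at least $9000$. We now check that, for small $q$, each run contributes at most a negative multiple of its length.

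1. *Length $k\ge3$.* For $k\ge4$, each fast loss of a heterozygote decreases $\Phi$ by at least $180$, and these losses have total rate $p(k-1)$. For $k=3$, the middle site is lost at rate $p$, and so is one of the ends. These contribute at most $p(50+20)+p(-100+20)=-10p$. In both cases the fast transitions outweigh $A''kq$.

2. *Length at most 2, next to a site in state $bb$.* The fast transitions contribute at most $-9000p+1000p$.

3. *Length 2, between two sites in state $aa$.* A fast transition moves the point by $\pm1/2$, symmetrically, which does not increase the mean of $\Gamma$ because $\psi$ is concave. The run contributes at most $-100A'q+2A''q<0$.

4. *Length 1, between two sites in state $aa$.* A birth on either side, at rate $q$, normally adds $200A'q$ to $\Phi$ and moves the point by $1/2$ toward that side. The exception is a birth that merges two runs. If the other run has length 1, then $\Phi$ decreases by at least $30$, so the normal change is still an upper bound. If it is longer, charge the excess, which is at most $1001$ and occurs at rate $q$, to that run.

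   Let $s,s'$ be the distances to the neighboring points. We have
   $$\psi(s+\tfrac12)+\psi(s-\tfrac12)-2\psi(s)\le-e^{-s/r}/(4r).$$
   If $\min(s,s')\le r$, the run therefore contributes at most $400A'q^2-q/(11r)$. This is negative for $r=1/(5000A'q)$.

   If $\min(s,s')>r$, the heterozygote is lost at rate $2\phi_{aa}$, and by (14) this decreases $\Gamma$ by at least $r/3$. The run then contributes at most $400A'q^2-2\phi_{aa}r/3$, which is negative when $\phi_{aa}\ge Cq^3$.

Lemma 4.1 applies, and Theorem 2 follows. $\square$

## References

Bramson, M., Ding, W.-D. and Durrett, R. (1991). Annihilating branching processes. *Stochastic Process. Appl.* **37** 1–17.

Bramson, M. and Durrett, R. (1988). A simple proof of the stability criterion of Gray and Griffeath. *Probab. Theory Related Fields* **80** 293–298.

Cancrini, N., Martinelli, F., Roberto, C. and Toninelli, C. (2008). Kinetically constrained spin models. *Probab. Theory Related Fields* **140** 459–504.

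Diaconis, P. and Saloff-Coste, L. (1996). Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* **6** 695–750.

Durrett, R. (1984). Oriented percolation in two dimensions. *Ann. Probab.* **12** 999–1040.

Fritz, J. (1990). On the diffusive nature of entropy flow in infinite systems: Remarks to a paper by Guo–Papanicolaou–Varadhan. *Comm. Math. Phys.* **133** 331–352.

Głuchowski, M. and Menz, G. (2026). Ergodicity without monotonicity: Patch-positive spin systems. arXiv:2611.17861.

Hartarsky, I. and Toninelli, F. (2024). Kinetically constrained models out of equilibrium. *Probab. Math. Phys.* **5**. arXiv:2212.08437.

Holley, R. and Stroock, D. (1977). In one and two dimensions, every stationary measure for a stochastic Ising model is a Gibbs state. *Comm. Math. Phys.* **55** 37–45.

Lanchier, N. and Neuhauser, C. (2009). Spatially explicit non-Mendelian diploid model. *Ann. Appl. Probab.* **19** 1880–1920.

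Liggett, T. M. (1985). *Interacting Particle Systems.* Springer, New York.

Martinelli, F., Shapira, A. and Toninelli, C. (2025). Long time behaviour of one facilitated kinetically constrained models: Results and open problems. arXiv:2510.20461.

Neuhauser, C. and Sudbury, A. (1993). The biased annihilating branching process. *Adv. in Appl. Probab.* **25** 24–38.

Shapira, A. (2020). A note on the Fredrickson–Andersen one spin facilitated model in stationarity. arXiv:2005.13327.

Sudbury, A. (1990). The branching annihilating process: An interacting particle system. *Ann. Probab.* **18** 581–601.
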